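\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title{Illumination Bodies and Second Differences}
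\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assouline, Besau and Werner showed that the volume derivative of weighted illumination bodies is a weighted affine surface area. We give a short, self-contained proof for arbitrary convex bodies and continuous weights.

The proof uses neither the rolling function nor the unweighted case of the theorem. One integral formula yields the pointwise limit and, together with a bound on second differences, the uniform integrability needed to integrate it.
\end{abstract}

\section{Introduction and main results}

Let $K\subset\RR^n$, $n\geq2$, be a convex body, that is, a compact convex set with interior points, and write $[\bz,K]$ for the convex hull of $K$ and a point $\bz$. The illumination body $\cI_\delta(K)$ consists of the points $\bz$ for which $[\bz,K]\setminus K$ has volume at most $\delta$. Werner \cite{Werner:1994} introduced these bodies and proved that the volume of $\cI_\delta(K)\setminus K$, divided by $\delta^{2/(n+1)}$, tends to a multiple of the affine surface area of $K$. The corresponding result for floating bodies is due to Sch\"utt and Werner \cite{SW:1990}.

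Werner's formula has recently been extended in several directions. Assouline, Besau and Werner \cite{ABW} proved a version with two weights and applied it to projective geometries. Riemannian manifolds are treated in \cite{ASW}, which also gives a second proof of the unweighted Euclidean formula, and ball-convex bodies are treated in \cite{OWY}.

All of these proofs interchange limit and integral by means of the rolling function $r_K(\bx)$, the radius of the largest ball in $K$ that contains the boundary point $\bx$. In \cite{ABW} the weights are compared with constants, and the main work is then done by three earlier results: a majorant in terms of $r_K$ \cite[Lem.~2]{Werner:1994}, the integrability of $r_K^{-\alpha}$ for $0\leq\alpha<1$ \cite{SW:1990}, and the pointwise limit for constant weight \cite[Lem.~3]{Werner:1994}.

\medskip
In this note we prove the main theorem of \cite{ABW} without any of these results. Besides elementary convexity and standard integration theory, we use only Alexandrov's theorem, which is already needed to define the curvature in the statement.

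Throughout, $H_{n-1}(K,\cdot)$ is the generalized Gauss--Kronecker curvature, $\cH^{n-1}$ is Hausdorff measure, $\kappa_{n-1}$ is the volume of the unit ball of $\RR^{n-1}$, and
\[
    c_n=\frac12\left(\frac{n(n+1)}{\kappa_{n-1}}\right)^{\frac{2}{n+1}}.
\]

\subsection{Projective geometries and dual volumes}

We begin with the special cases that motivate the use of weights. They are Theorems~1.2, 1.6 and~1.7 of \cite{ABW}. In the first two, the illumination body is formed with the convex hull and the volume of the ambient geometry.

\begin{corollary}\label{cor:special}
\begin{enumerate}
\item[(i)] Let $K$ be a convex body in the $n$-dimensional real space form of curvature $\lambda$, contained in an open hemisphere if $\lambda>0$. With the superscript $\lambda$ marking intrinsic quantities,
\[
    \lim_{\delta\to0^+}\frac{\vol_n^\lambda(\cI^\lambda_\delta(K)\setminus K)}{\delta^{\frac2{n+1}}}
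    =c_n\int_{\partial K}H^\lambda_{n-1}(K,\bx)^{\frac1{n+1}}\,\vol^\lambda_{\partial K}(\dd\bx).
\]
\item[(ii)] Let $K$ be a convex body in a projective Finsler geometry $(X,F)$, where $X\subset\RR^n$ is open and convex, and let the volume $\vol_n^F$ have the continuous density $\varphi_F>0$. Then
\[
    \lim_{\delta\to0^+}\frac{\vol_n^F(\cI^F_\delta(K)\setminus K)}{\delta^{\frac2{n+1}}}
    =c_n\int_{\partial K}H_{n-1}(K,\cdot)^{\frac1{n+1}}\varphi_F^{\frac{n-1}{n+1}}\,\dd\cH^{n-1}.
\]
\item[(iii)] Let $\bo\in\interior K$ and $q\neq0$, and let $\widetilde V_q(K)$ be $\frac1n$ times the integral over the unit sphere of the $q$-th power of the radial function of $K$. Then
\[
    \lim_{\delta\to0^+}\frac{\widetilde V_q(\cI_\delta(K))-\widetilde V_q(K)}{\delta^{\frac2{n+1}}}
    =c_n\frac qn\int_{\partial K}H_{n-1}(K,\bx)^{\frac1{n+1}}\|\bx\|^{q-n}\,\cH^{n-1}(\dd\bx).
\]
\end{enumerate}
\end{corollary}

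\subsection{Weighted illumination bodies in Euclidean space}

\begin{definition}[weighted illumination body, \cite{ABW}]
Let $U\supset K$ be open and let $\varphi:U\to(0,\infty)$ be continuous. Extend $\varphi$ by zero outside $U$ and, for $\delta>0$, put
\[
    V(\bz)=\int_{[\bz,K]\setminus K}\varphi\,\dd\bx,
    \qquad
    \cI^\varphi_\delta(K)=\{\bz\in\RR^n:V(\bz)\leq\delta\}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $K\subset\RR^n$, $n\geq2$, be a convex body, let $U\supset K$ be open, and let $\varphi:U\to(0,\infty)$ and $\psi:U\to\RR$ be continuous. Then $\cI_\delta^\varphi(K)$ is a compact subset of $U$ for small $\delta$, and
\[
    \lim_{\delta\to0^+}\delta^{-\frac2{n+1}}\int_{\cI^\varphi_\delta(K)\setminus K}\psi\,\dd\bx
    =c_n\int_{\partial K}H_{n-1}(K,\cdot)^{\frac1{n+1}}\,\varphi^{-\frac2{n+1}}\,\psi\,\dd\cH^{n-1}.
\]
\end{theorem}

For positive and integrable $\varphi$ and $\psi$ this is \cite[Thm.~1.10]{ABW}, and for $\varphi=\psi=1$ it is Werner's formula.

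The proof runs as follows. We write a part of $\partial K$ as the graph of a convex function $f$. Let $b(\by,\bh)$ be the gap at $\by$ between $f$ and its tangent plane at $\by+\bh$. At depth $t$ below the graph, $V$ is a weighted integral of $(t-b(\by,\bh))_+$ over $\bh$. Rescaling $\bh$ in this integral gives the pointwise limit. Restricting $\bh$ to a ball shows that the illumination body has thickness at most
\[
    C\delta\rho^{1-n}+\bigl(\text{mean of $b(\by,\bh)$ over $\|\bh\|\leq\rho$}\bigr)
\]
for every small $\rho$. Since $b$ is bounded by a second difference of $f$, the last term has integral $O(\rho^2)$ in $\by$. This gives uniform integrability, so no majorant has to be found.

The contribution of this note is that estimate (Lemma~\ref{lem:bounded}), together with the observation that the same integral gives the limit directly for general weights (Lemma~\ref{lem:limit}). The ingredients are known. The integral comes from the decomposition of $[\bz,K]\setminus K$ into cones used in \cite{MW:2020} and \cite[Thm.~1.9]{ABW}; we prove the form that we need. The function $b$ is the Bregman divergence of $f$, whose sublevel sets are described by illuminating the graph in \cite{EW}. Moving a second difference onto a test function is a discrete form of the usual proof that the Hessian of a convex function is a measure \cite[Sec.~6.3]{EG}. Graph coordinates were used for floating bodies in \cite{LSW}, there in combination with the rolling function.

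\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes the coordinates and records some elementary facts. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Corollary~\ref{cor:special} is deduced in Section~\ref{sec:additional}.

\section{Preliminaries}\label{sec:prelim}

We write $a_+=\max\{a,0\}$, and $|S|$ for the Lebesgue measure of $S\subset\RR^{n-1}$. See \cite{Schneider:2014} for the basic properties of convex sets and functions.

\subsection{Graph coordinates}

Let $D\subset\RR^{n-1}$ be the interior of the projection of $K$ along $\be_n$. The function $f(\by)=\min\{s:(\by,s)\in K\}$ is convex and bounded on $D$. The set $W=\interior K-[0,\infty)\be_n$ is open and convex, and
\[
    W\cap\partial K=\{(\by,f(\by)):\by\in D\},
    \qquad
    W\setminus K=\{(\by,f(\by)-t):\by\in D,\ t>0\}.
\]
Alexandrov's theorem \cite[Sec.~6.4]{EG} states that for almost every $\by\in D$ there is a positive semidefinite matrix $\nabla^2f(\by)$ such that
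\begin{equation}\label{eqn:alexandrov}
    f(\by+\bh)=f(\by)+\nabla f(\by)\cdot\bh+Q(\bh)+o(\|\bh\|^2),
    \qquad Q(\bh)=\tfrac12\,\bh\cdot\nabla^2f(\by)\bh.
\end{equation}
We call such points \emph{normal}. With $J=(1+\|\nabla f\|^2)^{1/2}$, the area element of the graph is $J\,\dd\by$, and its curvature at normal points is $J^{-(n+1)}\det\nabla^2f$. Hence, on the graph,
\begin{equation}\label{eqn:element}
    H_{n-1}(K,\cdot)^{\frac1{n+1}}\,\dd\cH^{n-1}=(\det\nabla^2f)^{\frac1{n+1}}\,\dd\by.
\end{equation}

\subsection{The Bregman divergence}

For $\by,\by+\bh\in D$ put $g(s)=f(\by+s\bh)$, let $g'$ be its right derivative, and define
\[
    b(\by,\bh)=g(0)-g(1)+g'(1).
\]
If $f$ is differentiable at $\by+\bh$, this is the height of $(\by,f(\by))$ above the tangent hyperplane of the graph at $\by+\bh$. We need three properties.
\begin{enumerate}
\item[(B1)] $0\leq b(\by,\bh)\leq f(\by)-2f(\by+\bh)+f(\by+2\bh)$, the upper bound holding when $\by+2\bh\in D$.
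\item[(B2)] $b(\by,s\bh)$ is nondecreasing in $s\geq0$.
\item[(B3)] If $\by$ is normal, then $b(\by,\bh)=Q(\bh)+o(\|\bh\|^2)$.
\end{enumerate}
Indeed, (B1) says that $g(1)-g(0)\leq g'(1)\leq g(2)-g(1)$, and (B2) says that the intercept $g(s)-sg'(s)$ of the tangent line is nonincreasing. Both hold because $g$ is convex. For (B3), fix $\varepsilon\in(0,1)$. Then $g'(1)$ lies between the two quotients
\[
    \frac{g(1\pm\varepsilon)-g(1)}{\pm\varepsilon}=\nabla f(\by)\cdot\bh+(2\pm\varepsilon)Q(\bh)+o(\|\bh\|^2).
\]
So $|b(\by,\bh)-Q(\bh)|\leq\varepsilon Q(\bh)+o(\|\bh\|^2)$, and $\varepsilon$ is arbitrary.

\subsection{The thickness of the illumination body}\label{sec:thickness}

Fix a compact convex neighborhood $N\subset U$ of $K$ and constants with $0<m\leq\varphi\leq M$ on $N$. Clearly
\begin{equation}\label{eqn:monotone}
    V(\bz')\leq V(\bz)\qquad\text{if }\bz'\in[\bz,K].
\end{equation}
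If $\bz_j\to\bz$, then each interior point of $[\bz,K]$ eventually lies in $[\bz_j,K]$, so $V$ is lower semicontinuous by Fatou's lemma. It therefore has a positive minimum $\delta_0$ on $\partial N$, and \eqref{eqn:monotone} gives $V\geq\delta_0$ outside $N$.

From now on let $\delta<\delta_0$. Then $\cI_\delta^\varphi(K)$ is a compact subset of $N$. By \eqref{eqn:monotone}, for $\by\in D$ we have
\[
    \{t\geq0:(\by,f(\by)-t)\in\cI^\varphi_\delta(K)\}=[0,t_\delta(\by)].
\]
This defines the \emph{thickness} $t_\delta$, an upper semicontinuous function on $D$.

\section{Proof of the main result}\label{sec:proof}

We prove a formula for $V$ and draw two consequences from it.

\begin{lemma}\label{lem:formula}
Let $\by\in D$, $t\geq0$ and $\bz=(\by,f(\by)-t)$, and write $\bx_\bh=(\by+\bh,f(\by+\bh))$. Then
\[
    V(\bz)=\int_{D-\by}\bigl(t-b(\by,\bh)\bigr)_+\,\Phi(\bz,\bh)\,\dd\bh,
\]
where $\Phi(\bz,\bh)=\int_0^1\varphi((1-s)\bz+s\bx_\bh)\,s^{n-1}\,\dd s$.
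\end{lemma}

\begin{proof}
We may assume $t>0$. The map $T(\bh,s)=(1-s)\bz+s\bx_\bh$ is locally Lipschitz, so we may disregard the null set of those $\bh$ for which $f$ is not differentiable at $\by+\bh$. For all other $\bh$, the tangent hyperplane at $\bx_\bh$ passes at height $t-b(\by,\bh)$ above $\bz$.

If this height is positive, then $\bx_\bh$ is the first point of $K$ on the ray from $\bz$ through $\bx_\bh$. Thus $T$ maps $\{\bh:b(\by,\bh)<t\}\times(0,1)$ injectively into $[\bz,K]\setminus K$. Conversely, every point of $(\interior[\bz,K])\setminus K$ lies on a segment from $\bz$ to an interior point of $K$. This segment is contained in $W$, so it enters $K$ at some $\bx_\bh$. There it crosses the tangent hyperplane from below, whence $b(\by,\bh)<t$. So the image is all of $[\bz,K]\setminus K$, up to a null set.

The Jacobian of $T$ is
\[
    \det\begin{pmatrix}s\,\mathrm{Id}&\bh\\ s\,\nabla f(\by+\bh)^\top&f(\by+\bh)-f(\by)+t\end{pmatrix}
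    =s^{n-1}\bigl(t-b(\by,\bh)\bigr),
\]
and the claim follows by a change of variables.
\end{proof}

Since $N$ is convex,
\begin{equation}\label{eqn:Phi}
    m/n\leq\Phi(\bz,\bh)\leq M/n\qquad\text{if }\bz\in N.
\end{equation}

The next lemma takes the place of the rolling function.

\begin{lemma}\label{lem:bounded}
Let $A\subset D$ be compact. There is a constant $C$ such that, for all sufficiently small $\delta$ and all measurable $S\subset A$,
\[
    \delta^{-\frac2{n+1}}\int_St_\delta(\by)\,\dd\by\leq C\,|S|^{\frac2{n+1}}.
\]
\end{lemma}

\begin{proof}
Fix a smooth function $\chi\geq0$ with compact support in $D$ and $\chi=1$ on $A$. For small $\|\bh\|$, (B1) gives
\begin{align*}
    \int_Ab(\by,\bh)\,\dd\by
    &\leq\int\chi(\by)\bigl[f(\by)-2f(\by+\bh)+f(\by+2\bh)\bigr]\,\dd\by\\
    &=\int_Df(\by)\bigl[\chi(\by)-2\chi(\by-\bh)+\chi(\by-2\bh)\bigr]\,\dd\by
    \leq C_1\|\bh\|^2,
\end{align*}
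where $C_1$ depends only on $f$ and $\chi$.

Assume $|S|>0$ and put $\rho=(\delta|S|)^{1/(n+1)}$. As $|S|\leq|A|$, this tends to zero with $\delta$, uniformly in $S$. For $\by\in S$, Lemma~\ref{lem:formula} and \eqref{eqn:Phi} yield
\[
    \delta\geq V\bigl(\by,f(\by)-t_\delta(\by)\bigr)\geq\frac mn\int_{\|\bh\|\leq\rho}\bigl(t_\delta(\by)-b(\by,\bh)\bigr)\,\dd\bh.
\]
We integrate over $S$ and divide by $\frac mn\kappa_{n-1}\rho^{n-1}$ to obtain
\[
    \int_St_\delta(\by)\,\dd\by\leq\frac{n\,\delta|S|}{m\kappa_{n-1}\rho^{n-1}}+C_1\rho^2
    =\left(\frac{n}{m\kappa_{n-1}}+C_1\right)(\delta|S|)^{\frac2{n+1}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\by\in D$ be normal and let $\bx=(\by,f(\by))$. Then
\[
    \lim_{\delta\to0^+}\delta^{-\frac2{n+1}}\,t_\delta(\by)
    =\tau_0(\by):=c_n\,(\det\nabla^2f(\by))^{\frac1{n+1}}\,\varphi(\bx)^{-\frac2{n+1}}.
\]
\end{lemma}

\begin{proof}
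Fix $\tau>0$, and write $\delta=r^{n+1}$ and $\bz_r=(\by,f(\by)-\tau r^2)$. The substitution $\bh=r\bv$ in Lemma~\ref{lem:formula} gives
\[
    \frac{V(\bz_r)}{\delta}=\int_{(D-\by)/r}\bigl(\tau-r^{-2}b(\by,r\bv)\bigr)_+\,\Phi(\bz_r,r\bv)\,\dd\bv.
\]
By (B3) and the continuity of $\varphi$, the integrand tends pointwise on $\RR^{n-1}$ to $(\tau-Q(\bv))_+\,\varphi(\bx)/n$ as $r\to0^+$.

If $\det\nabla^2f(\by)=0$, then $Q$ is constant in some direction and this limit has infinite integral. So $V(\bz_r)/\delta\to\infty$ by Fatou's lemma.

Otherwise choose $R$ with $Q(\bv)\geq2\tau$ for $\|\bv\|=R$. For small $r$ the integrand vanishes on this sphere by (B3), hence outside it by (B2), and it is at most $\tau M/n$ by \eqref{eqn:Phi}. The ellipsoid $\{Q\leq s\}$ has volume $\kappa_{n-1}(2s)^{(n-1)/2}(\det\nabla^2f(\by))^{-1/2}$, so bounded convergence gives
\[
    \frac{V(\bz_r)}{\delta}\to\frac{\varphi(\bx)}n\int_0^\tau|\{Q\leq s\}|\,\dd s
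    =\frac{\varphi(\bx)\,\kappa_{n-1}\,(2\tau)^{\frac{n+1}2}}{n(n+1)\sqrt{\det\nabla^2f(\by)}}
    =\left(\frac{\tau}{\tau_0(\by)}\right)^{\frac{n+1}2}.
\]

In both cases, if $\tau>\tau_0(\by)$, then for small $\delta$ we have $V(\bz_r)>\delta$, that is, $t_\delta(\by)<\tau r^2$. Likewise, if $0<\tau<\tau_0(\by)$, then $t_\delta(\by)\geq\tau r^2$ for small $\delta$.
\end{proof}

It remains to integrate the limit.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The compactness was shown in Section~\ref{sec:thickness}. Both sides of the formula are linear in $\psi$ and involve only its values on $N$. The open sets $\interior K+[0,\infty)\bu$, $\|\bu\|=1$, cover $N$. By a finite partition of unity and a rotation, we may therefore assume that $\psi$ has compact support in $W\cap U$. Let $A\subset D$ be the projection of this support. By Fubini's theorem,
\[
    \delta^{-\frac2{n+1}}\int_{\cI^\varphi_\delta(K)\setminus K}\psi\,\dd\bx
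    =\int_A\left(\delta^{-\frac2{n+1}}\int_0^{t_\delta(\by)}\psi(\by,f(\by)-t)\,\dd t\right)\dd\by.
\]
By Lemma~\ref{lem:limit} and the continuity of $\psi$, the function in parentheses tends to $\tau_0(\by)\,\psi(\by,f(\by))$ almost everywhere. Its modulus is at most $\delta^{-2/(n+1)}t_\delta(\by)\max|\psi|$, so these functions are uniformly integrable on $A$ by Lemma~\ref{lem:bounded}. By Vitali's convergence theorem, the limit function is integrable and the right-hand side tends to
\[
    \int_A\tau_0(\by)\,\psi(\by,f(\by))\,\dd\by
    =c_n\int_{\partial K}H_{n-1}(K,\cdot)^{\frac1{n+1}}\,\varphi^{-\frac2{n+1}}\,\psi\,\dd\cH^{n-1},
\]
where the equality is \eqref{eqn:element}.
\end{proof}

\section{Proofs of additional results}\label{sec:additional}

The special cases follow by choosing the weights as in \cite[Sec.~4]{ABW}.

\begin{proof}[Proof of Corollary~\ref{cor:special}]
(i) Let $U$ be the projective model $\{\bx\in\RR^n:1+\lambda\|\bx\|^2>0\}$ of the space form or, if $\lambda>0$, of an open hemisphere containing $K$. Geodesics are straight lines in this model. By \cite{BW:2018}, the volume has density $\varphi_\lambda(\bx)=(1+\lambda\|\bx\|^2)^{-(n+1)/2}$, and almost everywhere on $\partial K$, with $\bn$ the Euclidean outer unit normal,
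\begin{align*}
    \vol^\lambda_{\partial K}(\dd\bx)&=\left(\frac{1+\lambda(\bn\cdot\bx)^2}{(1+\lambda\|\bx\|^2)^n}\right)^{\frac12}\cH^{n-1}(\dd\bx),\\
    H^\lambda_{n-1}(K,\bx)&=\left(\frac{1+\lambda\|\bx\|^2}{1+\lambda(\bn\cdot\bx)^2}\right)^{\frac{n+1}2}H_{n-1}(K,\bx).
\end{align*}
Hence $(H^\lambda_{n-1})^{1/(n+1)}\,\dd\vol^\lambda_{\partial K}=H_{n-1}^{1/(n+1)}\varphi_\lambda^{(n-1)/(n+1)}\,\dd\cH^{n-1}$. If a point $\bz$ of the space form lies outside $N$, then $[\bz,K]$ meets $\partial N$. As in Section~\ref{sec:thickness}, it follows that $\cI^\lambda_\delta(K)\subset N$ for small $\delta$, and then $\cI^\lambda_\delta(K)=\cI^{\varphi_\lambda}_\delta(K)$. Now apply Theorem~\ref{thm:main} with $\varphi=\psi=\varphi_\lambda$.

(ii) Convex hulls in $(X,F)$ are Euclidean convex hulls. Apply Theorem~\ref{thm:main} with $U=X$ and $\varphi=\psi=\varphi_F$.

(iii) By polar coordinates, the numerator equals $\frac qn\int_{\cI_\delta(K)\setminus K}\|\bx\|^{q-n}\,\dd\bx$. Apply Theorem~\ref{thm:main} with $\varphi=1$ and $\psi(\bx)=\frac qn\max\{\|\bx\|,a\}^{q-n}$, where $a>0$ is the radius of a ball about $\bo$ contained in $K$.
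\end{proof}

\end{document}
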